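\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\af}{\mathfrak a}
\newcommand{\uf}{\mathfrak u}
\newcommand{\pf}{\mathfrak p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bs}{\backslash}
\newcommand{\ve}{\varepsilon}
\newcommand{\wX}{\widetilde X}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\geo}{\mathrm{geo}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
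\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rO}{O}

\begin{document}

\title[]{The regularized heat trace of arithmetic quotients of
$\SL(n,\R)/\SO(n)$ without orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems on which Matz and M\"uller base their
definition of analytic torsion for congruence quotients of $\SL(n,\R)/\SO(n)$:
the asymptotic expansion of the regularized heat trace for small time, and its
exponential decay for large time. We work directly with the integral of the
heat kernel over the truncated manifold. Neither the fine geometric expansion
nor the spectral side of the trace formula is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Bergeron and Venkatesh \cite{BV}, the analytic torsion of Ray
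and Singer \cite{RS} has been a basic tool for studying torsion in the
cohomology of cocompact arithmetic groups. It is built from Mellin transforms
of heat traces. For congruence subgroups of $\SL(n,\Z)$ the quotient is not
compact, and the heat operators have no trace. Matz and M\"uller \cite{MM1}
introduced a regularized trace in this case and determined its behavior for
small and for large time. These two results make the definition of analytic
torsion possible. The aim of this paper is to prove them in a simpler way.

We first recall the setting. Let $G=\GL(n)$ or $\SL(n)$ over $\Q$, $n\ge2$, and
let $K_\infty=\rO(n)$ or $\SO(n)$, respectively. Let $G(\R)^1$ be the subgroup
of $G(\R)$ defined by $|\det|=1$. Put
\[
\wX=G(\R)^1/K_\infty=\SL(n,\R)/\SO(n),\qquad d=\dim\wX.
\]
Let $K(N)\subset G(\widehat\Z)$ be the principal congruence subgroup of level
$N$. Throughout the paper, $K_f$ is an open subgroup of $K(N)$ for some $N\ge3$.
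Then
\[
X(K_f)=G(\Q)\bs(\wX\times G(\A_f))/K_f
\]
is a finite union of locally symmetric manifolds of finite volume. A finite
dimensional unitary representation $(\nu,V_\nu)$ of $K_\infty$ determines
Hermitian bundles with connection on $\wX$ and $X(K_f)$, with Bochner-Laplace
operators $\widetilde\Delta_\nu$ and $\Delta_\nu$. Let
$H_t^\nu\colon G(\R)^1\to\End(V_\nu)$ be the convolution kernel of
$e^{-t\widetilde\Delta_\nu}$ and let $h_t^\nu=\tr H_t^\nu$. Let $\chi_{K_f}$ be
the characteristic function of $K_f$ divided by $\vol(K_f)$. The regularized
trace of \cite{MM1} is
\begin{equation}\label{regtr}
\Tr_{\reg}\left(e^{-t\Delta_\nu}\right)=J_{\geo}(h_t^\nu\otimes\chi_{K_f}),
\end{equation}
where $J_{\geo}$ is the geometric side of Arthur's trace formula. The main
result is the following theorem \cite[Theorem 1.1]{MM1}.

\begin{theo}\label{theo-small}
Let $G=\GL(n)$ or $\SL(n)$, let $K_f\subset K(N)$ with $N\ge3$, and let $\nu$ be
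a finite dimensional unitary representation of $K_\infty$. Then, as $t\to+0$,
\[
\Tr_{\reg}\left(e^{-t\Delta_\nu}\right)\sim
t^{-d/2}\sum_{j=0}^\infty a_j(\nu)t^j
+t^{-(d-1)/2}\sum_{j=0}^\infty\sum_{i=0}^{n-1}b_{ij}(\nu)t^{j/2}(\log t)^i .
\]
One can take $b_{ij}(\nu)=0$ for $j<n-2$.
\end{theo}

Now let $\tau$ be a finite dimensional representation of $G(\R)$, and let
$\Delta_p(\tau)$ be the Hodge Laplacian on $p$-forms with values in the
associated flat bundle, equipped with an admissible metric \cite{MtM}. Its
regularized heat trace is defined as in \eqref{regtr}. Let $\theta$ be the
Cartan involution. The second result is \cite[Theorem 1.2]{MM1}, with an
explicit rate.

\begin{theo}\label{theo-large}
Let $G$ and $K_f$ be as above. Assume that $\tau'\not\cong\tau'\circ\theta$ for
every irreducible constituent $\tau'$ of $\tau|_{\SL(n,\R)}$. Then for
$p=0,\dots,d$ the bottom $\lambda$ of the $L^2$-spectrum of $\Delta_p(\tau)$ is
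positive, and
\[
\Tr_{\reg}\left(e^{-t\Delta_p(\tau)}\right)=O\left(t^{n-1}e^{-\lambda t}\right),
\qquad t\to\infty .
\]
\end{theo}

In \cite{MM1} the hypothesis is written $\tau\not\cong\tau\circ\theta$, and the
proof is given for irreducible representations of $\SL(n,\R)$. In general it has
to be read as above, because the regularized trace is additive in $\tau$ and
depends only on $\tau|_{\SL(n,\R)}$.

The proof of Theorem \ref{theo-small} in \cite{MM1} uses Arthur's fine expansion
of the unipotent contribution \cite{Ar3}. Its main part is an analysis of the
weight functions in the weighted orbital integrals of \cite{Ar4}. The proof of
Theorem \ref{theo-large} uses the spectral expansion of \cite{FLM} and bounds
for logarithmic derivatives of global and local intertwining operators. In
\cite{MM3} both theorems were extended to reductive groups along the same lines.
The dependence on the level is studied in \cite{MM2}, \cite{Be}, and Chaudouard
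\cite{Ch} has recently made the coefficients of the fine expansion for $\GL(n)$
explicit.

Our method is as follows. We need only one result from the theory of the trace
formula, namely the theorem of Finis and Lapid \cite{FL} through which
\eqref{regtr} is defined. It says that $J_{\geo}$ is the constant term of a
polynomial which approximates the integral of the kernel over the truncated
manifold.

For Theorem \ref{theo-small} we compute this integral on a Siegel set, instead
of sorting the elements of $G(\Q)$ into conjugacy classes. For small $t$ only
\emph{upper triangular} unipotent matrices contribute there. So the kernel is a
theta series in the matrix entries, with one variable for each positive root
$\alpha$. Let $y$ be the logarithmic height in the cusp and let
$L=-\frac12\log t$. The sum over the entry $\alpha$ converges rapidly if
$\alpha(y)\le L$, and it does so after Poisson summation if $\alpha(y)\ge L$.
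The hyperplanes $\alpha(y)=L$ are walls of alcoves, dilated by $L$. The theorem
thus reduces to a calculus lemma about integrals over simplices. The powers of
$t$ are half-integral because the alcoves of type $A_{n-1}$ have integral
vertices. The powers of $\log t$ are at most $n-1$ because this is the dimension
of an alcove.

For Theorem \ref{theo-large} we use that the truncated integral has a
non-negative integrand, which decays at the rate of the spectral gap. We
truncate at heights proportional to $t$ and extrapolate the polynomial to $0$.

Several ingredients have earlier sources. Passing to a parametrix and rescaling
the unipotent variables by $\sqrt t$ are taken from \cite{MM1}. Lemma
\ref{lem-triang} combines classical arguments of Minkowski and Zassenhaus, and
it takes the place of \cite[Corollary 5.2]{LM}. Lemma \ref{lem-simplex} is an
elementary case of Melrose's push-forward theorem \cite{Me}; see \cite{GG} for
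the relation with the singular asymptotics lemma of Br\"uning and Seeley. The
link between truncation and volumes of polytopes goes back to Arthur \cite{Ar2}
and is developed in \cite{AK}. Bounding a constant term by extrapolation from
large truncation parameters is also a known device; see \cite{Ar3}, \cite{Ma},
\cite{FM}. I have not found the present route to either theorem in the
literature. The integrality of the vertices is special to type $A$, and no claim
is made about the small time expansion for the other groups treated in
\cite{MM3}.

Section \ref{sec-prelim} contains notation and a partition of unity. In section
\ref{sec-trunc} we express the regularized trace through truncated integrals,
and in section \ref{sec-heat} we estimate the heat kernel. The theta series is
studied in section \ref{sec-theta}. Theorems \ref{theo-small} and
\ref{theo-large} are proved in sections \ref{sec-asymp} and \ref{sec-large}.

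\section{Preliminaries}\label{sec-prelim}

Put $r=n-1$ and $\Gamma=\SL(n,\Z)$, and let $\Gamma(N)\subset\Gamma$ be the
principal congruence subgroup. For $g\in G(\R)^1$ let $\ell(g)$ be the distance
between $gK_\infty$ and $K_\infty$ in $\wX$. The function $\ell^2$ is smooth and
proper. Let $P_0\subset G$ be the upper triangular subgroup. Let $U$ be the
group of real unipotent upper triangular matrices and $\uf=U-1$ its Lie algebra.

Let $\af$ be the space of real diagonal matrices of trace zero. Let $\Sigma$ be
the set of positive roots, $2\rho$ their sum, $\alpha_1,\dots,\alpha_r$ the
simple roots and $\widetilde\alpha$ the highest root. The matrix entries
identify $\uf$ with $\R^\Sigma$. We identify $\af$ with $\R^r$ by the
coordinates $y_i=\alpha_i(y)$, so that every positive root is a sum of
consecutive coordinates. Put $\rho^\vee=(1,\dots,1)$. Let $\varpi_i(y)$ be the
sum of the first $i$ diagonal entries of $y$. We write
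\[
y\preceq T\quad\text{if}\quad\varpi_i(y)\le\varpi_i(T)\ \text{ for all }i .
\]
The Iwasawa decomposition of $x\in\SL(n,\R)$ is written $x=ue^{H(x)}k$ with
$u\in U$, $H(x)\in\af$, $k\in\SO(n)$.

The hyperplanes $\alpha(y)=j$, $\alpha\in\Sigma$, $j\in\Z$, cut $\R^r$ into
simplices, the \emph{alcoves}. An alcove is specified by the integer parts of
the $r$ numbers $y_1+\dots+y_i$ and the order of their fractional parts. In
particular, its vertices lie in $\Z^r$.

We use the following facts from \cite[\S\S5, 7 and Theorem 9.3]{BS}. The space
$\wX$ is the interior of a smooth manifold with corners $\overline X$, on which
$\Gamma$ acts smoothly and properly with compact quotient. The coordinates
\[
x\mapsto\left(u,e^{-\alpha_1(H(x))},\dots,e^{-\alpha_r(H(x))}\right)
\]
extend to a diffeomorphism from an open subset of $\overline X$, the corner of
$P_0$, onto $U\times[0,\infty)^r$. The $\Gamma$-translates of this corner cover
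$\overline X$, since $\Gamma$ is transitive on the rational Borel subgroups.

Hence there is a smooth function $\psi_0\ge0$ with compact support in the corner
such that $\sum_\gamma\psi_0(\gamma\,\cdot)$ is positive on $\overline X$. This
sum is locally finite. Dividing $\psi_0$ by it, we get a smooth function $\psi$
with the same support such that
\begin{equation}\label{partition}
\sum_{\gamma\in\Gamma}\psi(\gamma x)=1,\qquad x\in\SL(n,\R).
\end{equation}
Choose $y_*\in\af$ such that $\alpha_i(H(x)-y_*)>1$ on the support of $\psi$ for
all $i$. From now on we use the coordinates
\begin{equation}\label{coord}
x=ue^{y+y_*}k,\qquad z=(e^{-y_1},\dots,e^{-y_r}).
\end{equation}
Then $\psi=\psi(u,z)$ is a smooth function of compact support on
$U\times[0,1]^r$, which vanishes near the faces $z_i=1$. As Haar measure on
$\SL(n,\R)$ we take $e^{-2\rho(y)}\,du\,dy\,dk$, with $\int dk=1$.

\section{Truncation and the regularized trace}\label{sec-trunc}

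For a smooth function $h$ on $G(\R)^1$ put $\|h\|_\kappa=\sum_D\|Dh\|_{L^1}$,
where $D$ runs over a basis of the left invariant differential operators of
order at most $\kappa$. Assume that all these norms are finite, and let
$f=h\otimes\chi_{K_f}$. For $R\in\R$ let $J^R(h)$ be the value of Arthur's
polynomial $J^T(f)$ \cite{Ar1}, \cite{Ar2} at $T=R\rho^\vee$. The Weyl group of
$G$ has representatives in $G(\Z)\cap K_\infty$, so Arthur's distinguished point
is $T_0=0$ \cite[Lemma 1.1]{Ar2}. Thus
\[
J_{\geo}(f)=J^0(h).
\]
Let $H_0\colon G(\A)^1\to\af$ be the adelic Iwasawa projection. Let
$G(\A)^1_{\le T}$ be the set of all $x$ with $H_0(\gamma x)\preceq T$ for every
$\gamma\in G(\Q)$, and put
\begin{equation}\label{trunc-adel}
I^R(h)=\int_{G(\Q)\bs G(\A)^1_{\le R\rho^\vee}}
\sum_{\gamma\in G(\Q)}f(x^{-1}\gamma x)\,dx .
\end{equation}
We need the following special case of \cite[Theorem 7.1]{FL}.

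\begin{theo}[Finis, Lapid]\label{theo-fl}
There exist $\kappa\in\N$, $C>0$ and $R_0\ge1$, independent of $h$, such that
$J^R(h)$ is a polynomial in $R$ of degree at most $r$ with coefficients bounded
by $C\|h\|_\kappa$, and
\[
\left|I^R(h)-J^R(h)\right|\le C\|h\|_\kappa\,e^{-R/2},\qquad R\ge R_0 .
\]
\end{theo}

For both groups we have
$G(\Q)\bs G(\A)^1=\Gamma\bs(\SL(n,\R)\times G(\widehat\Z))$ and
$G(\Q)=P_0(\Q)\Gamma$. Integrating over $G(\widehat\Z)$ in \eqref{trunc-adel},
we get
\begin{equation}\label{trunc-real}
I^R(h)=\int_{\Gamma\bs\cD_R}\sum_{\gamma\in\Gamma(N)}c(\gamma)h(x^{-1}\gamma x)\,dx .
\end{equation}
Here
\[
\cD_R=\{x\in\SL(n,\R)\colon H(\gamma x)\preceq R\rho^\vee
\text{ for all }\gamma\in\Gamma\},
\]
and $c(\gamma)$ is a constant multiple of
$\int_{G(\widehat\Z)}\chi_{K_f}(k^{-1}\gamma k)\,dk$. The function $c$ on
$\Gamma$ vanishes outside $\Gamma(N)$, because $K(N)$ is normal in
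$G(\widehat\Z)$. It depends only on $\gamma$ modulo $Q$, where $Q$ is any
integer with $K(Q)\subset K_f$.

The next lemma is a standard fact of reduction theory. We include the short
proof.

\begin{lem}\label{lem-trunc}
Let $R$ be sufficiently large. A point $x$ in the support of $\psi$ belongs to
$\cD_R$ if and only if $H(x)\preceq R\rho^\vee$.
\end{lem}

\begin{proof}
Put $Y=H(x)$ and $T=R\rho^\vee$, and assume $Y\preceq T$. Fix $\gamma\in\Gamma$
and $i$. The vector $w=\gamma^{-1}(e_1\wedge\dots\wedge e_i)$ is integral, and
\[
e^{-\varpi_i(H(\gamma x))}=\|x^{-1}w\|=\|e^{-Y}u^{-1}w\|.
\]
Among the basis vectors of $\Lambda^i\Z^n$ that occur in $w$, take the
lexicographically last one, and let $\mu$ be its weight. Its coefficient is not
changed by $u^{-1}$. Hence $\varpi_i(H(\gamma x))\le\mu(Y)$. If $\mu=\varpi_i$,
this is at most $\varpi_i(T)$. Otherwise $\varpi_i-\mu$ is a sum of simple roots
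in which $\alpha_i$ occurs. All $\alpha_j(Y)$ are bounded from below on the
support of $\psi$, and $2\varpi_i-\alpha_i=\varpi_{i-1}+\varpi_{i+1}$, where
$\varpi_0=\varpi_n=0$. Therefore
\[
\mu(Y)\le\left(\varpi_i-\tfrac12\alpha_i\right)(Y)+C
\le\left(\varpi_i-\tfrac12\alpha_i\right)(T)+C=\varpi_i(T)-\tfrac12R+C,
\]
with $C$ independent of $x$, $\gamma$ and $R$. So $x\in\cD_R$ if $R\ge2C$. The
converse is trivial.
\end{proof}

\section{Heat kernel estimates}\label{sec-heat}

We extend the norms $\|\cdot\|_\kappa$ to $\End(V_\nu)$-valued functions by
using the operator norm.

\begin{lem}\label{lem-heat}
\emph{(i)} Let $\delta>0$. There exist smooth $K_\infty$-conjugation invariant
functions $\varphi_0,\varphi_1,\dots$ on $G(\R)^1$, supported in
$\{\ell\le\delta\}$, such that for all $\kappa$ and all $M>d/2+\kappa$
\[
\Big\|h_t^\nu-\sum_{i=0}^Mt^{i-d/2}\varphi_i\,e^{-\ell^2/4t}\Big\|_\kappa
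=O\left(t^{M-d/2-\kappa}\right),\qquad 0<t\le1 .
\]
\emph{(ii)} For every $\kappa$, the norm $\|H_t^\nu\|_\kappa$ is bounded for
$t\ge1$.
\end{lem}

\begin{proof}
By semigroup domination, $\|H_t^\nu(g)\|$ is bounded by the scalar heat kernel
\cite[Proposition 3.1]{MP}. Hence $\|H_t^\nu\|_{L^1}\le1$ for all $t>0$.

Take the usual heat parametrix \cite[Theorems 2.26 and 2.29]{BGV}, with a
cut-off function of $\ell$ which equals $1$ for $\ell\le\delta/2$ and $0$ for
$\ell\ge\delta$. Its coefficients are local and uniquely determined, so it
commutes with $G(\R)^1$. Thus it is a convolution operator with kernel
\[
F_t=\sum_{i=0}^Mt^{i-d/2}A_i\,e^{-\ell^2/4t},
\]
where the $A_i$ are smooth, $K_\infty$-bi-equivariant and supported in
$\{\ell\le\delta\}$. It tends to the identity as $t\to0$. Let $E_t$ be the
kernel obtained by applying $\partial_t+\widetilde\Delta_\nu$ to it. On
$\{\ell\le\delta/2\}$ it is $t^{M-d/2}e^{-\ell^2/4t}$ times a fixed smooth
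function. On $\{\delta/2\le\ell\le\delta\}$ it is exponentially small with all
derivatives, and elsewhere it is zero. Hence
$\|E_t\|_\kappa=O(t^{M-d/2-\kappa})$. Duhamel's formula gives
\[
F_t-H_t^\nu=\int_0^tH^\nu_{t-t'}*E_{t'}\,dt' .
\]
A left invariant differential operator acts on the second factor of a
convolution. So $\|F_t-H_t^\nu\|_\kappa\le\int_0^t\|E_{t'}\|_\kappa\,dt'$, and
(i) follows with $\varphi_i=\tr A_i$. We also see that
$\|H^\nu_{1/2}\|_\kappa<\infty$. For $t\ge1$ we have
$H_t^\nu=H^\nu_{t-1/2}*H^\nu_{1/2}$, and hence
$\|H_t^\nu\|_\kappa\le\|H^\nu_{1/2}\|_\kappa$.
\end{proof}

\section{The kernel on a Siegel set}\label{sec-theta}

\subsection{Reduction to a theta series}

In the coordinates \eqref{coord} we have $x=e^ybk$, where
\[
b=b(u,z)=(e^{-y}ue^y)e^{y_*}.
\]
This matrix is upper triangular, and its entries are polynomials in $u$ and $z$.
So $b$ is smooth on $U\times[0,1]^r$, and it stays in a compact subset of
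$\SL(n,\R)$ on the support of $\psi$.

\begin{lem}\label{lem-triang}
There exists $\delta>0$ with the following property. If $x$ is in the support of
$\psi$, $\gamma\in\Gamma(N)$ and $\ell(x^{-1}\gamma x)\le\delta$, then
$\gamma\in U$.
\end{lem}

\begin{proof}
We may assume $k=1$. Put $g=x^{-1}\gamma x$. If $\delta$ is small, the operator
norm of $g$ is less than $2$. Then the eigenvalues of the integral matrix
$(\gamma-1)/N$ have absolute value less than $3/N\le1$. Its powers tend to zero,
so it is nilpotent, and $g$ is unipotent.

The unipotent elements with $\ell\le\delta$ form compact sets, which shrink to
$\{1\}$ as $\delta\to0$. Thus for small $\delta$ all entries of
\[
b(g-1)b^{-1}=e^{-y}(\gamma-1)e^y
\]
have absolute value less than $1$. Since all $y_i\ge0$, the entries on and below
the diagonal are those of $\gamma-1$, multiplied by numbers $\ge1$. So these
entries of the integral matrix $\gamma-1$ vanish.
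\end{proof}

Fix this $\delta$. Let $\varphi$ be a smooth $K_\infty$-conjugation invariant
function on $G(\R)^1$ with support in $\{\ell\le\delta\}$. For $L\ge0$ put
\[
\ve=e^{-L},\qquad f_\ve=\varphi\,e^{-\ell^2/4\ve^2},
\]
and define
\begin{equation}\label{def-phi}
\Phi(\ve,z,Z)=\int_U\psi(u,z)f_\ve\left(1+\ve b^{-1}Zb\right)du,\qquad Z\in\uf .
\end{equation}
We call a smooth function on $[0,1]^{1+r}\times\uf$ a \emph{Schwartz family} if
each of its derivatives is rapidly decreasing in the last variable, uniformly in
the others.

The function $\Phi$ is a Schwartz family. Indeed, $\sigma(Z)=\ell(1+Z)^2$ is
smooth and vanishes to second order at $0$. Since $U\to\wX$ is an embedding, we
have $\sigma(Z)\ge c_0|Z|^2$ with $c_0>0$ on the compact set where
$\ell(1+Z)\le\delta$. By Taylor's formula,
\[
\ve^{-2}\sigma(\ve Z)=\int_0^1(1-s)\sigma''(s\ve Z)(Z,Z)\,ds .
\]
Hence $f_\ve(1+\ve Z)$ is smooth up to $\ve=0$, and each of its derivatives is
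bounded by a polynomial in $Z$ times $e^{-c_0|Z|^2/4}$. The substitution
$Z\mapsto b^{-1}Zb$ and the integration in \eqref{def-phi} preserve smoothness
and rapid decrease.

Now unfold \eqref{trunc-real} by means of \eqref{partition}, and apply Lemmas
\ref{lem-trunc} and \ref{lem-triang}. Only the elements $\gamma=1+m$ with
$m\in\Z^\Sigma\subset\uf$ contribute, and $e^{-y}me^y$ has the entries
$e^{-\alpha(y)}m_\alpha$. For large $R$ we obtain
\begin{equation}\label{unfold}
I^R(f_\ve)=c(1)\vol(\Gamma\bs\cD_R)\varphi(1)
+\int_{y\preceq R\rho^\vee-y_*}\Theta(y,L)\,dy,
\end{equation}
where
\begin{equation}\label{def-theta}
\Theta(y,L)=e^{-2\rho(y)}\sum_{m\in\Z^\Sigma\setminus\{0\}}c(1+m)\,
\Phi\Big(\ve,z,\big(e^{L-\alpha(y)}m_\alpha\big)_{\alpha\in\Sigma}\Big).
\end{equation}
This is a smooth function of $y\in\R^r$, if we extend it by zero outside the
positive orthant. It vanishes near the boundary of the orthant.

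\subsection{Decomposition into cells}

Let $S\subset\{1,\dots,r\}$ and $q=r-|S|$. Consider the face of the cube
$[0,1]^r$ on which $y_i=1$ for $i\in S$. The walls of the cube are walls of
alcoves, so this face is triangulated by $q$-dimensional faces of alcoves. Let
$v_0,\dots,v_q\in\{0,1\}^r$ be the vertices of one of these simplices. We
introduce linear coordinates $(s,\eta)$ on $\R^r\times\R$ by
\begin{equation}\label{cell}
y=\sum_{j=0}^qs_jv_j+\eta,\qquad L=\sum_{j=0}^qs_j,\qquad
\eta\in\R^S\subset\R^r .
\end{equation}
The cone on which all $s_j$ and $\eta_i$ are non-negative will be called a
\emph{cell of type $S$}. Note that $y_i=L+\eta_i$ for $i\in S$. The cells of
type $S$ have disjoint interiors, and their union is the region
\[
0\le y_i\le L\quad(i\notin S),\qquad y_i\ge L\ge0\quad(i\in S).
\]
The following proposition is the key step.

\begin{prop}\label{prop-cell}
For every cell there exists $\Psi\in C^\infty([0,1]^{r+1})$ such that, on this
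cell,
\[
\Theta(y,L)=e^{-rL}\,\Psi\left(e^{-s_0},\dots,e^{-s_q},(e^{-\eta_i})_{i\in S}\right).
\]
\end{prop}

\begin{proof}
None of the linear forms $\alpha(y)-L$ changes sign on the cell. If $\alpha$
involves some $y_i$ with $i\in S$, then $\alpha(y)\ge L$. Otherwise
$\alpha(y)-L=\sum_js_j(\alpha(v_j)-1)$, and the $v_j$ lie on one side of the
hyperplane $\alpha=1$. So $L$, $y_i$, $|\alpha(y)-L|$ and $\min(\alpha(y),L)$
are linear forms in $(s,\eta)$ with non-negative coefficients. These
coefficients are integers, because the $v_j$ are integral. Therefore
\[
\ve,\qquad z_i,\qquad \xi_\alpha=e^{-|\alpha(y)-L|},\qquad
\Pi=\prod_{\alpha\in\Sigma}e^{-\min(\alpha(y),L)}
\]
are monomials in the variables $e^{-s_j}$, $e^{-\eta_i}$.

In \eqref{def-theta} the argument of $\Phi$ with index $\alpha$ is
$m_\alpha/\xi_\alpha$ if $\alpha(y)\le L$ on the cell, and it is
$\xi_\alpha m_\alpha$ otherwise. Add and subtract the term $m=0$, and apply
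Poisson summation in the variables of the second kind. For one variable and
coefficients $c$ of period $Q$, the formula reads
\[
\sum_{m\in\Z}c(m)\phi(\xi m)=\frac1\xi\sum_{m\in\Z}\widetilde c(m)\,
\widehat\phi\Big(\frac m{Q\xi}\Big),\qquad
\widetilde c(m)=\frac1Q\sum_{j=1}^Qc(j)e^{2\pi ijm/Q}.
\]
The result is
\begin{equation}\label{poisson}
\Theta=\Pi\sum_{m\in\Z^\Sigma}\widetilde c(m)\,
\widetilde\Phi\big(\ve,z,(m_\alpha/\xi_\alpha)_\alpha\big)
-c(1)e^{-2\rho(y)}\Phi(\ve,z,0).
\end{equation}
Here $\widetilde c$ is bounded, and $\widetilde\Phi$ is a rescaled partial
Fourier transform of $\Phi$, hence again a Schwartz family.

Regard the $\xi_\alpha\in(0,1]$ as independent variables. The term with index
$m$ does not depend on $\xi_\alpha$ if $m_\alpha=0$. If $m_\alpha\ne0$, then
$\partial/\partial\xi_\alpha$ acts on $\widetilde\Phi$ as
$-m_\alpha^{-1}Z_\alpha^2\,\partial/\partial Z_\alpha$. So each derivative of
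this term in $(\ve,z,\xi)$ is rapidly decreasing in $m$, uniformly in
$(\ve,z,\xi)$. The sum in \eqref{poisson} therefore has bounded derivatives of
all orders, and it extends smoothly to the closed cube. It follows that $\Theta$
is a smooth function of $(e^{-s_j},e^{-\eta_i})\in[0,1]^{r+1}$.

It remains to divide by $\ve^r=\prod_j(e^{-s_j})^r$. By Taylor's formula in each
variable, it suffices to show that $\Theta=O(\ve^r)$. The highest root can be
written as a sum of two positive roots in $r-1$ ways, and the roots that occur
are all distinct. Hence
\[
2\rho(y)\ge r\widetilde\alpha(y),\qquad
\sum_{\alpha\in\Sigma}\min(\alpha(y),L)\ge r\min(\widetilde\alpha(y),L).
\]
If $\widetilde\alpha(y)\ge L$, both terms in \eqref{poisson} are thus
$O(\ve^r)$. If $\widetilde\alpha(y)\le L$, the last argument of $\Phi$ in
\eqref{def-theta} has norm at least $e^{L-\widetilde\alpha(y)}|m|$. The sum over
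$m\ne0$ is then $O(e^{-r(L-\widetilde\alpha(y))})$, and again
$\Theta=O(\ve^r)$.
\end{proof}

\section{The asymptotic expansion of the regularized trace}\label{sec-asymp}

\subsection{The constant term}

Put $\partial=\partial_{y_1}\cdots\partial_{y_r}$. On a cell of type $S$, with
$L$ fixed, $\partial_{y_i}$ equals $\partial_{\eta_i}$ for $i\in S$, and it is a
constant linear combination of the $\partial_{s_j}$ for $i\notin S$. So
Proposition \ref{prop-cell} gives, for fixed $L>0$,
\begin{equation}\label{decay}
\partial\Theta(y,L)=O\left(e^{-y_1-\dots-y_r}\right).
\end{equation}
Let $c_1=c(1)\vol(\Gamma\bs\SL(n,\R))$.

\begin{lem}\label{lem-const}
There is a polynomial $W_*$ of degree at most $r$, independent of $L>0$, such
that
\[
J^0(f_\ve)=c_1\varphi(1)+\int_{[0,\infty)^r}W_*(y)\,\partial\Theta(y,L)\,dy .
\]
\end{lem}

\begin{proof}
For $T\in\af$ let $W(T)$ be the volume of
$\{y\in[0,\infty)^r\colon y\preceq T\}$. Clearly $W(T)=O(\|T\|^r)$. If
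$T\in[0,\infty)^r$, this set is the part of the permutohedron (the convex hull
of the Weyl orbit of $T$) which lies in the positive chamber. The volume of the
permutohedron is a homogeneous polynomial of degree $r$ in $T$
\cite[\S\S2--3]{Po}. So $W$ agrees on $[0,\infty)^r$ with such a polynomial
$\widetilde W$.

The value $\Theta(y',L)$ is the integral of $\partial\Theta$ over the box
$0\le y_i\le y_i'$. By Fubini's theorem,
\[
\int_{y'\preceq T}\Theta(y',L)\,dy'=\int_{[0,\infty)^r}W(T-y)\,\partial\Theta(y,L)\,dy .
\]
Let $T=R\rho^\vee-y_*$. Then $W(T-y)=\widetilde W(T-y)$ unless some $y_i$
exceeds $R-\alpha_i(y_*)$. By \eqref{decay} we may replace $W$ by $\widetilde W$
with an error that tends to $0$ as $R\to\infty$. Now \eqref{unfold} and Theorem
\ref{theo-fl} show that
\[
J^R(f_\ve)-c_1\varphi(1)
-\int_{[0,\infty)^r}\widetilde W(R\rho^\vee-y_*-y)\,\partial\Theta(y,L)\,dy
\]
tends to $0$. Being a polynomial in $R$, it vanishes identically. Put $R=0$ and
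$W_*(y)=\widetilde W(-y_*-y)$.
\end{proof}

\subsection{Integrals over simplices}

Let $\cE_q$ be the space of continuous functions $I$ on $(0,\infty)$ for which
there are polynomials $p_0,p_1,\dots$ of degree at most $q$ such that, for every
$M\in\N$,
\[
I(L)=\sum_{j<M}e^{-jL}p_j(L)+O\left(e^{-ML}(1+L)^q\right),\qquad L>0 .
\]

\begin{lem}\label{lem-simplex}
Let $\Psi\in C^\infty([0,1]^{q+1})$ and let $P$ be a polynomial of degree at most
$l$. Then
\[
I(L)=\int_{s_0+\dots+s_q=L,\ s_j\ge0}
P(s)\,\Psi(e^{-s_0},\dots,e^{-s_q})\,ds_1\cdots ds_q
\]
belongs to $\cE_{q+l}$.
\end{lem}

\begin{proof}
The volume of the simplex $s_0'+\dots+s_\beta'=s_j$ is $s_j^\beta/\beta!$, and on
it $e^{-s_j}=\prod_ie^{-s_i'}$. So a factor $s_j^\beta$ can be removed by
splitting $s_j$ into $\beta+1$ variables. This reduces the lemma to the case
$P=1$, $l=0$.

We use induction on $q$. For $q=0$ the claim is Taylor's formula. Let $q\ge1$.
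Expanding $\Psi$ to order $M$ in one variable after the other, we get
\[
\Psi(w)=\sum_{i=0}^q\sum_{m<M}w_i^m\,\Psi_{im}(w)+O\left((w_0\cdots w_q)^M\right),
\]
where $\Psi_{im}$ is smooth and independent of $w_i$. The remainder contributes
$O(e^{-ML}L^q)$. The term $(i,m)$ contributes
\[
e^{-mL}\int_0^Le^{mL'}I_{im}(L')\,dL',
\]
where $I_{im}\in\cE_{q-1}$ by the induction hypothesis. Insert the expansion of
$I_{im}$ to order $M$. A term $e^{-jL'}p_j(L')$ yields a constant multiple of
$e^{-mL}$ plus $e^{-jL}$ times a polynomial of degree at most $q$. For the
remainder write $\int_0^L=\int_0^\infty-\int_L^\infty$, which is allowed since
$m<M$. It yields a constant multiple of $e^{-mL}$ plus
$O(e^{-ML}(1+L)^{q-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-small}}

\begin{prop}\label{prop-gauss}
There exists $I_\varphi\in\cE_r$ such that
$J^0(f_\ve)=c_1\varphi(1)+e^{-rL}I_\varphi(L)$.
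\end{prop}

\begin{proof}
By Lemma \ref{lem-const} it suffices to treat
$\int y_1^{\beta_1}\cdots y_r^{\beta_r}\,\partial\Theta\,dy$ with
$\sum\beta_i\le r$. In each variable we split the integral at $L$ and integrate
by parts over $[0,L]$. For a function $\phi$ of one variable which vanishes near
$0$, this means
\begin{equation}\label{parts}
\int_0^\infty y^\beta\phi'(y)\,dy=-\int_0^L\beta y^{\beta-1}\phi(y)\,dy
+\Big[L^\beta\phi(L)+\int_0^\infty(L+\eta)^\beta\phi'(L+\eta)\,d\eta\Big].
\end{equation}
We get one term for each $S\subset\{1,\dots,r\}$, in which the bracket is applied
in the variables $y_i$, $i\in S$, and the first integral in the remaining
$q=r-|S|$ variables. This term is a sum over the cells of type $S$.

On such a cell write $\Theta=e^{-rL}\Psi$ as in Proposition \ref{prop-cell}. The
brackets act only on the variables $\eta_i$, with $s$ fixed. Each
$\partial_{\eta_i}$ applied to $\Psi$ produces a factor $e^{-\eta_i}$. So the
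brackets turn $\Psi$ into a polynomial in $L=\sum s_j$ of degree at most
$\sum_{i\in S}\beta_i$, whose coefficients are smooth functions of
$(e^{-s_0},\dots,e^{-s_q})\in[0,1]^{q+1}$. The other variables supply the factor
$\prod_{i\notin S}(-\beta_iy_i^{\beta_i-1})$, which is a polynomial in $s$.
Unless this factor is zero, the total degree in $s$ is at most
\[
\sum_{i\in S}\beta_i+\sum_{i\notin S}(\beta_i-1)\le r-q .
\]
Finally, $\prod_{i\notin S}dy_i$ is a constant multiple of $ds_1\cdots ds_q$ on
the simplex $\sum s_j=L$. By Lemma \ref{lem-simplex}, the cell contributes
$e^{-rL}$ times an element of $\cE_{q+(r-q)}=\cE_r$.
\end{proof}

Now apply Lemma \ref{lem-heat} (i) with $\delta$ as in Lemma \ref{lem-triang}
and $\kappa$ as in Theorem \ref{theo-fl}. Put $\ve=\sqrt t$. Since
$|J^0(h)|\le C\|h\|_\kappa$, Proposition \ref{prop-gauss} gives
\[
\Tr_{\reg}\left(e^{-t\Delta_\nu}\right)=\sum_{i=0}^Mt^{i-d/2}
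\Big(c_1\varphi_i(1)+t^{r/2}I_{\varphi_i}\big(-\tfrac12\log t\big)\Big)
+O\left(t^{M-d/2-\kappa}\right)
\]
for every large $M$. The terms $c_1\varphi_i(1)$ form the first series of Theorem
\ref{theo-small}. Each $I_{\varphi_i}(-\frac12\log t)$ has an asymptotic
expansion in the functions $t^{j/2}(\log t)^l$ with $j\ge0$ and
$0\le l\le r=n-1$. These expansions form the second series, which starts at the
power $t^{(r-d)/2}=t^{-(d-1)/2}\,t^{(n-2)/2}$. This proves Theorem
\ref{theo-small}.\qed

\section{The large time behavior}\label{sec-large}

Let $\tau$ be as in Theorem \ref{theo-large}. Let $\pf$ be the space of real
symmetric matrices of trace zero and put
$\nu=\Lambda^p\Ad_\pf^*\otimes\tau|_{K_\infty}$. Let $\Omega$ and
$\Omega_{K_\infty}$ be the Casimir elements of $\SL(n,\R)$ and $K_\infty$. On
$V_\nu$-valued equivariant functions we have
\[
\Delta_p(\tau)=\tau(\Omega)-\Omega,\qquad
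\Delta_\nu=\nu(\Omega_{K_\infty})-\Omega
\]
(see \cite[(6.9)]{MtM}, \cite[\S3]{MP}). The endomorphism
$B=\tau(\Omega)-\nu(\Omega_{K_\infty})$ of $V_\nu$ commutes with $\nu$. So the
heat kernel of $\Delta_p(\tau)$ on $\wX$ is $e^{-tB}H_t^\nu$. With
$h_t=\tr(e^{-tB}H_t^\nu)$ we have, by definition,
\[
\Tr_{\reg}\left(e^{-t\Delta_p(\tau)}\right)=J^0(h_t).
\]
By Lemma \ref{lem-heat} (ii) there exists $\omega\ge0$ such that
\begin{equation}\label{growth}
\|h_t\|_\kappa\le Ce^{\omega t},\qquad t\ge1 .
\end{equation}

Let $\tau'\not\cong\tau'\circ\theta$ be an irreducible finite dimensional
representation of $\SL(n,\R)$. The proof of \cite[Lemma 4.1]{BV} shows that
there is $\lambda'>0$ with $\tau'(\Omega)-\pi(\Omega)\ge\lambda'$ for all
irreducible unitary representations $\pi$ of $\SL(n,\R)$ such that
$(\pi\otimes\Lambda^p\pf^*\otimes\tau')^{\SO(n)}\ne0$; see also
\cite[Lemma 6.1]{MM2}. The components of $X(K_f)$ are of the form
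$\Gamma'\bs\wX$ with $\Gamma'\subset\Gamma(N)$. Decomposing
$L^2(\Gamma'\bs\SL(n,\R))$ as a direct integral, we see that the bottom
$\lambda$ of the spectrum of $\Delta_p(\tau)$ is positive.

Let $\cK_t$ be the integral kernel of $e^{-t\Delta_p(\tau)}$ on $X(K_f)$. Up to a
positive constant, the integrand of $I^R(h_t)$ in \eqref{trunc-adel} is
$\tr\cK_t(x,x)$. By the semigroup property, for $t\ge1$,
\[
\tr\cK_t(x,x)=\|\cK_{t/2}(\cdot,x)\|_{L^2}^2
=\big\|e^{-\frac{t-1}2\Delta_p(\tau)}\cK_{1/2}(\cdot,x)\big\|_{L^2}^2
\le e^{-\lambda(t-1)}\tr\cK_1(x,x).
\]
Integrate this inequality and apply Theorem \ref{theo-fl} to the fixed function
$h_1$. We get
\[
0\le I^R(h_t)\le e^{-\lambda(t-1)}I^R(h_1)\le CR^re^{-\lambda t},\qquad
t\ge1,\ R\ge R_0 .
\]
Now apply Theorem \ref{theo-fl} to $h_t$. By \eqref{growth},
\begin{equation}\label{large-R}
|J^R(h_t)|\le C\left(R^re^{-\lambda t}+e^{\omega t-R/2}\right),\qquad
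t\ge1,\ R\ge R_0,
\end{equation}
with $C$ independent of $t$ and $R$. The polynomial $J^R(h_t)$ has degree less
than $n$, so its $n$-th difference vanishes. That is, for every $R$,
\[
J^0(h_t)=\sum_{j=1}^n(-1)^{j-1}\binom nj J^{jR}(h_t).
\]
Choose $R=(R_0+2\omega+2\lambda)t$. By \eqref{large-R}, every term on the right
is $O(t^re^{-\lambda t})$. This proves Theorem \ref{theo-large}.\qed

Finally, decomposing $V_\nu$ into eigenspaces of $B$ shows that $h_t$ is a finite
sum of functions $e^{-t\beta}h_t^{\nu'}$ with $\beta\in\R$. So Theorem
\ref{theo-small} also gives an expansion of
$\Tr_{\reg}(e^{-t\Delta_p(\tau)})$ as $t\to+0$. Together with Theorem
\ref{theo-large}, this yields the meromorphic continuation of its Mellin
transform, which is what the definition of the analytic torsion in \cite{MM1}
requires.

\end{document}
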